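# Type I Error Control Without Calibration in Bayesian Trials with Clustered Data

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian trials are normally calibrated by simulation: thresholds or losses are adjusted until the type I error rate is acceptable. We prove that this step is unnecessary for a broad class of optimal designs. Let a false positive cost $1-\alpha$, let a false negative cost $\alpha$, and let further sampling have any cost. The type I error rate of a Bayes-optimal adaptive design then equals $\alpha$ minus the normalized slope of the Bayes risk in the margin. If the data can be degraded so that the treatment looks worse, and the prior is flat in that direction, this slope is nonnegative at every sample size. For normal outcomes in clusters of equal size, the rate is exactly $\alpha$ for every variance and intraclass correlation, with any number of interim analyses and as few as four initial clusters. For binary outcomes with an additive treatment hazard, any within-cluster dependence and any borrowing prior for the control arm, the rate averaged over the nuisance prior is at most $\alpha$. In regular models, the rate of the optimal group sequential design tends to $\alpha$ at every point on the margin. The same argument shows that flat-prior upper credible limits for the intraclass correlation are valid confidence limits in unbalanced normal mixed models.

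## 1 Introduction

Sponsors of Bayesian trials are usually asked to show that their design has an acceptable type I error rate. The standard route is to simulate the trial, adjust the decision threshold, and simulate again (Wang and Gelfand, 2002). This is expensive when each repetition fits a mixed model. Hagar and Golchi (2025) reduce the expense by simulating at only two cluster counts. Their theory concerns a large-sample proxy for the posterior, and their threshold is still tuned by simulation under the null hypothesis. They note that the theory does not cover trials with few clusters and may not cover dynamic borrowing, and they discuss adaptive trials as an extension.

Calibration seems least avoidable in adaptive trials. Applying one threshold at several analyses inflates the type I error rate (Armitage et al., 1969). Decision-theoretic designs instead choose when to stop by minimizing expected loss (Berry and Ho, 1988). That literature treats the type I error rate as a separate requirement, met by adjusting the losses or adding constraints (Eales and Jennison, 1992; Lewis and Berry, 1994; Cheng and Shen, 2005; Ventz and Trippa, 2015). Zhou and Ji (2021) review the subject, and He et al. (2026) give a recent method for speeding up calibration.

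Guarantees that need no calibration are known mainly for nonadaptive analyses. Posterior probabilities are exactly calibrated in group models under right Haar priors (Hora and Buehler, 1966) and approximately so in regular models (Welch and Peers, 1963). Taraldsen (2026) proved that they are conservative in the Behrens–Fisher problem. The closest result to ours is that of Best et al. (2023). They average the type I error rate over the analysis prior for the control arm, and show that it is controlled exactly for normal likelihoods and asymptotically otherwise. Under optional stopping, Hendriksen et al. (2021) obtain bounds for a different and generally conservative rule based on Bayes factors.

In this paper, we show that optimality itself controls the type I error rate. If a design rejects too often at the margin, its Bayes risk can be lowered by making the treatment look slightly worse before the design sees the data. An optimal design admits no such improvement. The resulting bound holds for any number of clusters, any cluster sizes and any proper nuisance prior. It allows early stopping, sample size re-estimation and response-adaptive allocation. To our knowledge, it is the first finite-sample result showing that optimal adaptive Bayesian designs attain their nominal level without tuning.

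The argument combines two classical ideas: the envelope theorem (Milgrom and Segal, 2002), and the fact that adding noise cannot lower a Bayes risk (Blackwell, 1953). Its location case is related to the theorem of Lehmann (1951) that best invariant procedures are risk-unbiased. Our designs are not invariant under shifts of the treatment effect, however, and their final posterior probabilities need not be uniformly distributed.

Section 2 introduces an example and notation, and Section 3 defines Bayes designs. Section 4 states the main results. Section 5 applies them to sample size determination (SSD), and Section 6 gives worked examples. Section 7 covers more complex designs, and Section 8 discusses what remains open. All proofs are in Appendix A.

## 2 Example, Data, and Estimands

We use the example of Hagar and Golchi (2025). Households are randomized to one of two preventive tuberculosis treatments. The new treatment is non-inferior if its marginal adverse event rate exceeds that of the control by less than $\delta_U=0.04$.

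A *record* is everything that would be observed if a given cluster, or a given batch of its members, were enrolled in a given arm. A trial has finitely many potential records $\mathbf Y=(Y_j)$, only some of which will be seen. We assume that $\mathbf Y$ has a jointly measurable density $f_\theta$ with respect to a product of $\sigma$-finite measures on Euclidean spaces. Records need not be independent or identically distributed.

Large values of the estimand $\delta(\theta)$ are unfavourable, and we test $H_0:\delta(\theta)\ge\delta_U$ against $H_1:\delta(\theta)<\delta_U$. We write $\theta=(s,\eta)$, where $s$ is a scalar such that $H_0$ holds exactly when $s\ge0$. The nuisance parameter $\eta$ may be infinite-dimensional.

For the example, let $A_j\in\{0,1\}$ be the arm of cluster $j$, and suppose that
$$
Y_{ji}=\max\{Y^0_{ji},\,A_jE_{ji}\}. \tag{1}
$$
The baseline indicators $Y^0_{ji}$, cluster sizes and covariates have an arbitrary joint law indexed by $\eta$. The $E_{ji}$ are independent of these variables and of each other, and are Bernoulli with mean $1-e^{-\lambda}$, where $\lambda>0$. One case of (1) is the additive hazard model
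$$
\Pr(Y_{ji}=1\mid w_j)=1-\exp(-\lambda_{A_j}-w_j),
$$
with cluster effects $w_j\ge0$ from any distribution and $\lambda=\lambda_1$.

Let $\mu_0(\eta)$ and $\bar\mu(\eta)$ be the marginal rates of $Y^0$ in the control and treated arms. The marginal risk difference is
$$
\delta(\theta)=1-e^{-\lambda}\{1-\bar\mu(\eta)\}-\mu_0(\eta).
$$
We assume that $\bar\mu(\eta)<\mu_0(\eta)+\delta_U\le\mu_{\max}$ for a constant $\mu_{\max}<1$. We may then take
$$
s=\lambda-\ell(\eta),\qquad \ell(\eta)=\log\frac{1-\bar\mu(\eta)}{1-\mu_0(\eta)-\delta_U}, \tag{2}
$$
where $\ell$ is positive and bounded.

## 3 The Calibration Bottleneck in Trial Design

A *design* $d$ has at most $T$ stages. The first stage observes a fixed set of records. After each stage, the design rejects $H_0$, retains $H_0$, or chooses further records from a menu that depends only on its earlier choices. It may use all data seen so far and outside randomization. Nonadaptive trials are the case $T=1$.

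The sequence of choices is the *path* $\pi$, and it has a cost $k(\pi,\eta)\ge0$. We count costs from the end of the first stage, so stopping there is free. Fix $\alpha\in(0,1)$. For a margin $a$, define the loss
$$
L_a=(1-\alpha)\,\mathbb I\{\text{reject},\ s\ge a\}+\alpha\,\mathbb I\{\text{retain},\ s<a\}+k(\pi,\eta). \tag{3}
$$
The trial itself has $a=0$.

The analysis prior is $g(s,\eta)\,ds\,\Psi(d\eta)$, where $\Psi$ is $\sigma$-finite and $g$ vanishes off the parameter space. We call the prior *flat* if $g(s,\eta)=\mathbb I\{s>-\ell(\eta)\}$ for some $\ell(\eta)\in(0,\infty]$. Flatness places no restriction on $\Psi$.

Let $\omega\ge0$ be a bounded function of the first-stage data. We use it to condition on those data and to keep integrals finite when $\Psi$ is improper. On a first reading, take $\omega=1$. The risk of a design and the Bayes risk are
$$
\rho_a(d)=\iint \mathbb E_{s,\eta}(\omega L_a)\,g(s,\eta)\,ds\,\Psi(d\eta),\qquad B(a)=\inf_d\rho_a(d).
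$$
A *Bayes design* attains the infimum. Backward induction (Arrow et al., 1949), with ties broken in a fixed order, gives one design $d^*$ that is Bayes at margin $0$ for every $\omega$; see Appendix A.1. When $d^*$ stops, it rejects if $\tau=\Pr(H_1\mid\text{data})$ exceeds $1-\alpha$ and retains if $\tau<1-\alpha$. The final threshold is therefore the untuned value $1-\alpha$.

To define operating characteristics, let
$$
M_s(E)=\int \mathbb E_{s,\eta}\big(\omega\,\mathbb I\{\mathbf Y\in E\}\big)\,g(s,\eta)\,\Psi(d\eta),
$$
and let $m(s)$ be the total mass of $M_s$. Write $R_d(s)$ for the probability that $d$ rejects when $\mathbf Y\sim M_s/m(s)$.

When $\omega=1$, $R_d(0)$ is the type I error rate under the design prior $\Psi_0$ that sets $s=0$ and draws $\eta$ from the law proportional to $g(0,\eta)\Psi(d\eta)$. This is the criterion of Hagar and Golchi (2025), with the design prior taken from the analysis prior as in Best et al. (2023). Without nuisance parameters, it is the classical type I error rate. Nothing in the construction of $d^*$ refers to this rate, which is why it is normally simulated and then corrected.

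## 4 The Slope of the Bayes Risk

We call the problem *continuous at* $a$ if $B(a)<\infty$, $0<m(a)<\infty$, and $M_s\to M_a$ in total variation as $s\to a$. Our first result needs no other assumption on the model or the prior.

**Lemma 1.** *Let the problem be continuous at $a$, and let $d$ be a Bayes design for margin $a$. As $h\to0$ from either side,*
$$
B(a+h)\le B(a)+h\,m(a)\{\alpha-R_d(a)\}+o(h).
$$
*In particular, if $B$ is differentiable at $a$, then*
$$
R_d(a)=\alpha-\frac{B'(a)}{m(a)}. \tag{4}
$$

We prove Lemma 1 in Appendix A.2. It turns type I error control into a comparison of two decision problems: is the trial harder when the margin moves into the null region? The following conditions ensure that it is no easier.

- **(A1)** The problem is continuous at $0$.
- **(A2)** The data are *degradable*. For each $h>0$, there are measurable maps $F_j^h$ and a random element $U$, independent of $\mathbf Y$ and with known law, such that $\mathbf Y^h=(F^h_j(Y_j,U))_j$ has parameter $(s+h,\eta)$ whenever $\mathbf Y$ has parameter $(s,\eta)$. Also, $\omega(\mathbf Y^h)=\omega(\mathbf Y)$.
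- **(A3)** For some real $\kappa$, the function $s\mapsto e^{\kappa s}g(s,\eta)$ is nondecreasing for every $\eta$.

Table 1 gives examples of (A2). Each operation is valid conditionally on the cluster effects, so their distribution is irrelevant. Flat priors satisfy (A3) with $\kappa=0$. A Student prior with scale $S_0$ and $\nu$ degrees of freedom satisfies it with $\kappa=(\nu+1)/(2S_0\sqrt\nu)$.

**Table 1.** Degradable models. In each row, $s$ is $\lambda$ minus its value on the margin.

| Outcome | Role of $\lambda$ in the treated arm | Operation on treated records |
|---|---|---|
| Continuous | Shifts the mean by $\lambda$ | Add $h$ |
| Binary, harmful | Multiplies the event-free probability by $e^{-\lambda}$ | Turn each non-event into an event with probability $1-e^{-h}$ |
| Count, harmful | Adds $\lambda$ to a Poisson rate | Add Poisson events at rate $h$ |
| Count or binary, beneficial | Multiplies the rate by $e^{-\lambda}$ | Keep each event with probability $e^{-h}$ |
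| Independently censored event time | Adds $\lambda$ to the hazard | Add a competing exponential time with rate $h$ |

**Theorem 1.** *Assume (A1)–(A3).*

*(a) Every Bayes design $d$ satisfies*
$$
R_d(0)\le\alpha+\kappa\,\frac{B(0)}{m(0)}. \tag{5}
$$
*In particular, $R_d(0)\le\alpha$ under a flat prior.*

*(b) If (A2) also holds for $h<0$, and $g(s,\eta)=e^{-\kappa s}g(0,\eta)$ for all real $s$, then (5) is an equality.*

*(c) Under a flat prior, any design with $\rho_0(d)\le B(0)+\epsilon$ satisfies*
$$
\frac1h\int_0^hR_d(s)\,ds\le\alpha+\frac{\epsilon}{h\,m(0)}\qquad\text{for all }h>0.
$$

We prove Theorem 1 in Appendix A.3. Under a flat prior, the bound does not involve the cluster count, the cluster sizes, the number of analyses or the cost. The Bayes design is therefore also optimal among all designs with $R_d(0)\le\alpha$.

Part (c) covers designs that are computed only approximately. If $R_d$ is $\Lambda$-Lipschitz on $[0,\infty)$, minimizing over $h$ gives $R_d(0)\le\alpha+\{2\Lambda\epsilon/m(0)\}^{1/2}$.

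We now specialize to clustered trials, beginning with continuous outcomes. Suppose that
$$
\mathbf Y-\delta_U\mathbf A=\mathbf X\mathbf b+s\mathbf A+\sigma\mathbf e, \tag{6}
$$
where $\mathbf A$ and the $p$ columns of $\mathbf X$ are known. The error vector $\mathbf e$ has a density indexed by $\xi$, such as the intraclass correlation coefficient (ICC). Assume that the first-stage rows of $(\mathbf X,\mathbf A)$ have rank $p+1$ and number more than $p+1$. Let $\hat s$ and $S$ be the first-stage least squares estimate of $s$ and residual norm.

**Corollary 1.** *In model (6), use the prior $d\mathbf b\,ds\,\sigma^{-1}d\sigma$ times any proper prior for $\xi$. Let the cost be free of $(\mathbf b,\sigma)$. Suppose that $\mathbb E(|\hat s|/S)<\infty$ when $s=0$ and $\xi$ is drawn from its prior. Then, for every $\mathbf b$ and $\sigma$, the probability that $d^*$ rejects at $s=0$, averaged over $\xi$, is exactly $\alpha$. In the normal random-intercept model, the moment condition holds if the first stage has at least $p+3$ clusters.*

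If $\xi$ is known or absent, no averaging takes place. The main case is the normal random-intercept model with equal cluster sizes and cluster-level covariates, analyzed through cluster means. These means are independent normal variables with a common unknown variance. **The optimal adaptive design then has classical type I error rate exactly $\alpha$, for every variance and every ICC.** With only an intercept in $\mathbf X$, four initial clusters suffice.

For binary outcomes, the guarantee holds even after conditioning on the initial control data.

**Corollary 2.** *In model (1), use the prior $d\lambda\,\Psi(d\eta)$ on $\lambda>0$, with any proper $\Psi$. Let $\mathcal C$ denote the first-stage control records. Under the design prior that sets $s=0$ and draws $\eta\sim\Psi$,*
$$
\Pr(d^*\text{ rejects}\mid\mathcal C)\le\alpha\quad\text{almost surely}. \tag{7}
$$
*If $\eta$ is instead drawn from a probability measure $v(\eta)\Psi(d\eta)$, the type I error rate is at most*
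$$
\alpha+\tfrac12\,\mathbb E\,\big|v(\eta)-\mathbb E\{v(\eta)\mid\mathcal C\}\big|, \tag{8}
$$
*where the expectations are under the original design prior.*

We prove both corollaries in Appendix A.4. The prior $\Psi$ may be a robust mixture built from historical controls (Schmidli et al., 2014), and no normal approximation is involved. The excess in (8) measures the effect of a mismatch between design and analysis priors. By martingale convergence, it vanishes as the first stage grows whenever $v(\eta)$ is determined by an infinite sequence of control clusters.

The logistic mixed model is not in Table 1. For such models, we obtain a limit that holds at each parameter value, with no averaging. Let clusters, including their arms and sizes, be independent and identically distributed, and let $\theta$ range over an open subset of a Euclidean space. We assume the conditions of the Bernstein–von Mises (BvM) theorem at $\theta_0$ (van der Vaart, 1998, Theorem 10.1):

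- The model is differentiable in quadratic mean at $\theta_0$, with nonsingular information.
- For each $\epsilon>0$, there are uniformly consistent tests of $\theta_0$ against $\|\theta-\theta_0\|\ge\epsilon$.
- The prior is proper and has a continuous positive density near $\theta_0$.

These are the kind of conditions under which Hagar and Golchi (2025) work.

**Theorem 2.** *Assume the BvM conditions. Let $\delta(\theta_0)=\delta_U$, and let $\delta$ be differentiable at $\theta_0$ with nonzero gradient. Consider group sequential designs with analyses after $\lceil q_tc\rceil$ clusters, where $0<q_1<\dots<q_T=1$. Let stage $t\ge2$ have a fixed cost $k_t>0$. Then the backward induction design satisfies*
$$
\lim_{c\to\infty}\Pr\nolimits_{\theta_0}(d^*\text{ rejects})=\alpha.
$$

We prove Theorem 2 in Appendix A.5.

## 5 Sample Size Determination Procedure

When Theorem 1 applies with $\kappa=0$, SSD has only a power requirement. Let $\Psi_1$ be a design prior under $H_1$, and let $1-\beta$ be the target power.

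**Algorithm 1.** Procedure to determine the number of clusters.

1. Fix $\alpha$, the analysis prior, the costs, and a menu of stages for each candidate cluster count $c$.
2. For each candidate, compute $d^*$. If $T=1$, use the rule that rejects when $\tau\ge1-\alpha$.
3. Estimate its power under $\Psi_1$.
4. Return the smallest candidate whose estimated power is at least $1-\beta$.

Every candidate already satisfies the type I error bound. Monte Carlo error in Line 3 can therefore affect power but cannot affect validity. For nonadaptive trials, Line 3 may use the interpolation of Hagar and Golchi (2025), and their simulation under the null can be omitted.

The choice of $\Psi_1$ requires a planning value for the ICC, which is often taken from unbalanced pilot data. Adding noise at the cluster level raises the ICC, so Theorem 1 also applies to this problem. The conclusion holds at every parameter value.

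**Corollary 3.** *Give $\mathbf b$ a flat prior, and let $\mathbf X$ have full column rank $p$. In each case below, the upper $1-\alpha$ credible limit has frequentist coverage at least $1-\alpha$, for every $\alpha$ and every parameter value.*

*(a) The model is $\mathbf Y\sim\mathcal N_N(\mathbf X\mathbf b,\ \sigma^2\mathbf I+\sigma_w^2\mathbf Z\mathbf Z^\top)$, with $p+3\le\operatorname{rank}(\mathbf X,\mathbf Z)\le N-3$. The prior is $d\sigma_w^2\,d\sigma^2/\sigma^2$. The limit is for $\sigma_w^2/\sigma^2$, or equivalently for the ICC.*

*(b) The $Y_j\sim\mathcal N(\mathbf x_j^\top\mathbf b,\ v_j+\sigma_w^2)$ are independent, with known $v_j>0$ and at least $p+3$ observations. The prior is $d\sigma_w^2$ or $d\sigma_w^2/(\sigma_w^2+\max_jv_j)$. The limit is for $\sigma_w^2$.*

We prove Corollary 3 in Appendix A.6. Exact frequentist limits for the variance ratio go back to Wald (1940). Corollary 3 shows that an ordinary hierarchical posterior is also valid, whatever the imbalance or covariates.

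## 6 Worked Examples

We give three examples in closed form. The first shows how the error rate balances across stages, and the others show that Theorem 1 is sharp.

**A two-stage trial.** The first stage gives a normal estimate of $s$ with known variance, and the prior is flat on the real line. A second stage costs $k<\alpha(1-\alpha)$. Theorem 1(b) gives a type I error rate of $\alpha$ for any size of the second stage. We can check this directly in the limit of a very large second stage.

In that limit, the expected loss from continuing is $k$. The design rejects early if $(1-\alpha)(1-\tau)<k$, and it stops for futility if $\alpha\tau<k$. At $s=0$, the first-stage $\tau$ is uniform, and a trial that continues rejects with probability $\alpha$. The type I error rate is
$$
\frac{k}{1-\alpha}+\alpha\left(1-\frac{k}{1-\alpha}-\frac k\alpha\right)=\alpha .
$$
The error added by early rejection is exactly the error removed by stopping for futility.

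For $\alpha=0.025$ and $k=0.01$, the interim thresholds for $\tau$ are $0.9897$ and $0.40$. Ignoring the futility rule would raise the rate to $0.035$. The futility rule must therefore be treated as binding.

**A single binomial arm.** Suppose that $x<n$ of $n$ independent participants have an event, each with probability $\mu=1-e^{-\lambda}$. A flat prior on $\lambda$ gives $\mu$ a $\text{Beta}(x+1,n-x)$ posterior. Hence
$$
\Pr(\mu\ge\mu^*\mid x)=\Pr\{\text{BIN}(n,\mu^*)\le x\}.
$$
The Bayes rule is the exact test of Clopper and Pearson (1934), whose size equals $\alpha$ for suitable margins $\mu^*$. The analogous identity for one Poisson count is well known (Cousins, 2018). Theorem 1 extends the validity of these rules to clustered and adaptive trials, where no such identity is available in general.

**An optimistic prior.** Let $\hat s\sim\mathcal N(s,\sigma^2)$ with $\sigma$ known, and let $g(s)=e^{-\kappa s}$. The nonadaptive Bayes rule has type I error rate $\Phi\{\Phi^{-1}(\alpha)+\kappa\sigma\}$. This exceeds $\alpha$ when $\kappa>0$, so the second term in (5) cannot be dropped. By Theorem 1(b), that term is exactly the excess. For small $\kappa$, it is about $\kappa\sigma\,\phi\{\Phi^{-1}(\alpha)\}$.

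## 7 Extensions for More Complex Designs

Platform trials make decisions about several arms. Consider one arm, and place the effects of the other arms in $\eta$. Include the decisions about those arms in the path, and add their losses to $k(\pi,\eta)$. The proof of Theorem 1 does not use the convention that stopping after the first stage is free. Hence (5) holds for every arm that satisfies (A1)–(A3), with $B(0)$ the Bayes risk of the whole platform. Proper priors with a small $\kappa$ keep that risk finite. This gives a bound for each comparison, but not for the family-wise error rate.

A different loss ties the type I error rate to power. Take a flat prior with $\ell(\eta)>\Delta>0$, and assume (A1), (A2) and continuity of $M_s$ at $s=-\Delta$. Charge $\beta$ for rejecting when $s\ge0$, and charge $\alpha$ for retaining when $s<-\Delta$. Appendix A.3 shows that every Bayes design then satisfies
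$$
\beta R_d(0)\le\alpha\{1-R_d(-\Delta)\}, \tag{9}
$$
with equality in the setting of Theorem 1(b). Once such a design reaches power $1-\beta$ at $s=-\Delta$, its type I error rate is at most $\alpha$.

## 8 Discussion

We have shown that the type I error rate of an optimal Bayesian design is determined by the slope of its Bayes risk. In degradable models with flat priors, the slope has a known sign. In these models, an inflated rate is a defect by Bayesian standards too, because the design can be replaced by one with lower expected loss.

The results have limits. The finite-sample guarantee is an average over the nuisance prior unless a symmetry removes the nuisance parameters. In particular, we have not proved pointwise finite-sample control for the treatment effect when cluster sizes are unequal and the ICC is unknown. With informative borrowing, some averaging is generally needed to gain power (Kopp-Schneider et al., 2020). For the logistic mixed model, we have Lemma 1 and Theorem 2 but no finite-sample bound. The guarantees concern the margin, and Theorem 1(c) extends them into the null region only on average.

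Finally, backward induction can be expensive for large mixed models, and we have not studied its numerical approximation. Theorem 1(c) shows that a bound on the excess risk of an approximate design also bounds its excess type I error. Methods that certify the former would therefore certify the latter.

## Appendix A: Proofs

### A.1 Backward induction

For a path $\pi$, let $y_\pi$ be the observed records and let $f_\theta(y_\pi)$ be their marginal density. Define, with values in $[0,\infty]$,
$$
V^{\rm rej}(\pi,y_\pi)=\iint\big[(1-\alpha)\mathbb I\{s\ge0\}+k(\pi,\eta)\big]f_\theta(y_\pi)\,g\,ds\,\Psi(d\eta).
$$
Define $V^{\rm ret}$ in the same way, with $\alpha\,\mathbb I\{s<0\}$ as the first term. Working backward from stage $T$, set
$$
V(\pi,y_\pi)=\min\Big\{V^{\rm rej},\ V^{\rm ret},\ \min_J\int V(\pi J,y_\pi,y_J)\,dy_J\Big\}, \tag{10}
$$
where $J$ ranges over the finite menu. The design $d^*$ takes the first minimizing option in a fixed order.

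By Tonelli's theorem, a nonrandomized design has risk $\int\omega(y_1)V_d(y_1)\,dy_1$. Here $y_1$ is the first-stage data, and $V_d$ follows (10) with the choices of $d$ in place of the minima. Induction gives $V_d\ge V=V_{d^*}$. Randomized designs are mixtures of nonrandomized ones, so $d^*$ is Bayes for every $\omega$.

When the posterior is proper, dividing (10) by the marginal density gives the usual recursion for posterior expected loss. The unnormalized form also covers improper posteriors. For example, it never rejects when $H_0$ has infinite posterior mass and retaining has finite risk.

### A.2 Proof of Lemma 1

Let $\varphi$ be the rejection indicator of a design $d$, and let $a<a'$. The losses $L_{a'}$ and $L_a$ agree unless $a\le s<a'$. On that interval,
$$
L_{a'}-L_a=\alpha(1-\varphi)-(1-\alpha)\varphi=\alpha-\varphi .
$$
Therefore, for $h$ of either sign such that $m$ is integrable between $a$ and $a+h$,
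$$
\rho_{a+h}(d)=\rho_a(d)+\int_a^{a+h}m(s)\{\alpha-R_d(s)\}\,ds. \tag{11}
$$
The integrand is the integral of a fixed bounded function against $M_s$, so it is continuous at $a$. If $d$ is Bayes for margin $a$, then $\rho_a(d)=B(a)$, while $B(a+h)\le\rho_{a+h}(d)$. This proves the inequality. Dividing by $h$ and letting $h\to0$ from each side gives (4). ∎

### A.3 Proof of Theorem 1

Given a design $d$ and $h>0$, define $d^h$ as follows. Draw $U$ once. Whenever $d$ requests record $j$, observe $Y_j$ and pass $F_j^h(Y_j,U)$ to $d$. Then $d^h$ is a design with the same menus as $d$.

By (A2), the weight, path and decision of $d^h$ under $(s,\eta)$ have the same joint law as those of $d$ under $(s+h,\eta)$. For a given path and decision, $L_0$ at $s$ equals $L_h$ at $s+h$. Substituting $u=s+h$ gives
$$
\rho_0(d^h)=\iint\mathbb E_{u,\eta}\{\omega L_h(d)\}\,g(u-h,\eta)\,du\,\Psi(d\eta).
$$
By (A3), $g(u-h,\eta)\le e^{\kappa h}g(u,\eta)$. Hence
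$$
B(0)\le\rho_0(d^h)\le e^{\kappa h}\rho_h(d). \tag{12}
$$

**(a)** Let $d$ be Bayes. By (11), (12) and (A1),
$$
B(0)\le e^{\kappa h}\big[B(0)+h\,m(0)\{\alpha-R_d(0)\}+o(h)\big].
$$
Subtract the finite number $B(0)$, divide by $h$, and let $h\downarrow0$. This gives
$$
0\le\kappa B(0)+m(0)\{\alpha-R_d(0)\},
$$
which is (5).

**(b)** Now $g(u-h,\eta)=e^{\kappa h}g(u,\eta)$ for all $h$, and $d^h$ is also defined for $h<0$. Thus (12) holds for negative $h$. Letting $h\uparrow0$ gives the reverse inequality.

**(c)** Under a flat prior, (A2) gives $m(s)=m(0)$ for $s\ge0$. By (11) and (12) with $\kappa=0$,
$$
B(0)\le B(0)+\epsilon+m(0)\int_0^h\{\alpha-R_d(s)\}\,ds .
$$
Rearranging proves the claim. ∎

**Proof of (9).** Let $L_h$ be the loss of Section 7 with both cutoffs moved up by $h$. The derivation of (12) is unchanged. Since $m(s)=m(0)$ for $s\ge-\Delta$, equation (11) becomes
$$
\rho_h(d)=\rho_0(d)+m(0)\int_0^h\big[\alpha\{1-R_d(s-\Delta)\}-\beta R_d(s)\big]\,ds .
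$$
Letting $h\downarrow0$ gives (9). In the setting of part (b), letting $h\uparrow0$ gives equality. ∎

### A.4 Proofs of Corollaries 1 and 2

**Corollary 1.** Subtract $\delta_U\mathbf A$ from the data. Take $\eta=(\mathbf b,\sigma,\xi)$, $g\equiv1$ and
$$
\omega=\mathbb I\{\hat{\mathbf b}\in[0,1]^p,\ 1\le S\le2\},
$$
where $\hat{\mathbf b}$ is the first-stage least squares estimate. Adding $h\mathbf A$ to the data changes neither $\hat{\mathbf b}$ nor $S$. Thus (A2) holds for all real $h$.

We have $\hat{\mathbf b}=\mathbf b+\sigma\hat{\mathbf b}(\mathbf e)$ and $S=\sigma S(\mathbf e)$, with $S(\mathbf e)>0$ almost surely. For fixed $\mathbf e$, it follows that
$$
\iint\omega\,d\mathbf b\,\frac{d\sigma}\sigma=\log2,\qquad\iint\sigma\,\omega\,d\mathbf b\,\frac{d\sigma}\sigma=\frac1{S(\mathbf e)}. \tag{13}
$$
In particular, $m(s)=\log2$.

Consider the design that stops at once and rejects when $\hat s<0$. It errs only for $s$ in an interval of length $\sigma|\hat s(\mathbf e)|$. By (13),
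$$
B(0)\le\mathbb E\{|\hat s(\mathbf e)|/S(\mathbf e)\}<\infty.
$$
Next, $\int\omega\,|f_{s,\eta}-f_{0,\eta}|\to0$ as $s\to0$, by continuity of translation in $L^1$. This integral is at most $2\mathbb E_{0,\eta}\omega$, which is $\Psi$-integrable. Dominated convergence gives (A1), and Theorem 1(b) gives $R_{d^*}(0)=\alpha$.

It remains to identify $R_{d^*}(0)$. For $t>0$ and $\mathbf a\in\mathbb R^p$, transform the data to $t\mathbf y+\mathbf X\mathbf a$ and the parameter to $(ts,\,t\mathbf b+\mathbf a,\,t\sigma,\,\xi)$. The loss is unchanged, and the prior is multiplied by $t^{p+1}$. The density of $n$ observations is multiplied by $t^{-n}$.

By backward induction, every option in (10) at a path with $n$ observations is multiplied by $t^{p+1-n}$. So $d^*$ is invariant, and at $s=0$ its decision is a function $\varphi(\mathbf e)$. The first identity in (13) now gives $R_{d^*}(0)=\mathbb E\varphi(\mathbf e)$, which is the probability in the corollary.

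Finally, consider the normal random-intercept model with ICC $\xi\in[0,1)$ and unit total variance. The variance of $\hat s(\mathbf e)$ is bounded in $\xi$. With at least $p+3$ initial clusters, the residual space contains a two-dimensional space of vectors that are constant within clusters. On that space, the covariance of $\mathbf e$ is at least the identity.

Hence $S(\mathbf e)^2$ is stochastically at least $\chi^2_2$, and $\mathbb E\,S(\mathbf e)^{-3/2}$ is bounded in $\xi$. Hölder's inequality with exponents $3$ and $3/2$ gives the moment condition. The same argument applies to independent normal cluster means with a common variance. ∎

**Corollary 2.** Use the parameterization (2), under which the prior is flat. Let $\omega$ be the indicator of any event of positive probability that is determined by $\mathcal C$. The second row of Table 1 gives (A2), because the operation leaves control records unchanged.

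Retaining $H_0$ at once has risk at most $\alpha\int\ell\,d\Psi<\infty$. For fixed $\eta$, couple the $E_{ji}$ across values of $\lambda$. There are finitely many participants, so the law of $\mathbf Y$ is continuous in $\lambda$ in total variation. Since $\ell(\eta)>0$, dominated convergence gives (A1).

Theorem 1(a) yields $\mathbb E(\omega\varphi)\le\alpha\,\mathbb E\omega$ for every such $\omega$, where $\varphi$ is the rejection indicator of $d^*$. This is (7).

For (8), let $\bar v=\mathbb E\{v(\eta)\mid\mathcal C\}$. By (7),
$$
\mathbb E(v\varphi)=\mathbb E(\bar v\varphi)+\mathbb E\{(v-\bar v)\varphi\}\le\alpha+\mathbb E(v-\bar v)_+ .
$$
The last term equals $\tfrac12\mathbb E|v-\bar v|$, because $\mathbb E(v-\bar v)=0$. ∎

### A.5 Proof of Theorem 2

**The limit problem.** Observe a Brownian motion with drift $s$ at times $q_1,\dots,q_T$, with a flat prior on $\mathbb R$ and the same costs. Adding a drift $h$ gives (A2) for all real $h$. Rejecting at once when the first observation is negative has finite risk, so (A1) holds. By Theorem 1(b), the Bayes design rejects with probability $\alpha$ at $s=0$.

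If the position at stage $t$ is $x$, the posterior of $s$ is $\mathcal N(x/q_t,1/q_t)$. Excluding costs already paid, the posterior expected losses are
$$
v_t^{\rm rej}(x)=(1-\alpha)\Phi(x/\sqrt{q_t}),\qquad v_t^{\rm ret}(x)=\alpha\Phi(-x/\sqrt{q_t}),
$$
$$
v_t^{\rm con}(x)=k_{t+1}+\mathbb E\,v_{t+1}(x+\zeta).
$$
Here $\zeta$ is the next increment under the posterior predictive law. The function $v_t$ is the minimum of the available options. By induction, each $v_t$ is Lipschitz and takes values in $[0,1]$.

The function $v_t^{\rm con}$ is real analytic, because it is a Gaussian convolution of a bounded function evaluated at a multiple of $x$. It is at least $k_{t+1}>0$, whereas each stopping loss tends to zero in one direction. The two stopping losses cross exactly once. Thus any two options are tied only on a discrete set.

**Convergence of the stopping losses.** Let $\dot l$ be the score and $I$ the information at $\theta_0$. Put
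$$
G_t=c^{-1/2}\sum_{j\le\lceil q_tc\rceil}I^{-1}\dot l(Y_j),\qquad X_t=\frac{\nabla\delta^\top G_t}{\sigma_\delta},\qquad\sigma_\delta^2=\nabla\delta^\top I^{-1}\nabla\delta .
$$
Under $\theta_0$, the vector $(X_t)$ converges in law to a standard Brownian motion at the times $q_t$.

The BvM theorem states that the stage-$t$ posterior of $\mathbf h=\sqrt c\,(\theta-\theta_0)$ is within $o_P(1)$ in total variation of
$$
N_t=\mathcal N(G_t/q_t,\ I^{-1}/q_t).
$$
Under $N_t$, the variable $s=\nabla\delta^\top\mathbf h/\sigma_\delta$ is $\mathcal N(X_t/q_t,1/q_t)$. Differentiability of $\delta$ gives $\tau=\Phi(-X_t/\sqrt{q_t})+o_P(1)$. The two stopping losses are therefore $v_t^{\rm rej}(X_t)+o_P(1)$ and $v_t^{\rm ret}(X_t)+o_P(1)$.

**Convergence of the continuation losses.** Let $V_t\in[0,1]$ be the optimal posterior expected loss at stage $t$ of the actual trial, again excluding costs already paid. We show by backward induction that $V_t=v_t(X_t)+o_P(1)$. The case $t=T$ follows from the previous step.

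Suppose that the claim holds at $t+1$. The loss from continuing at stage $t$ is
$$
k_{t+1}+\int\mathbb E_{\mathbf h}(V_{t+1}\mid\mathcal D_t)\,\Pi(d\mathbf h\mid\mathcal D_t),
$$
where $\mathcal D_t$ is the current data, $\Pi$ is the posterior, and $\mathbb E_{\mathbf h}$ draws new clusters from $\theta_0+\mathbf h/\sqrt c$.

We may replace the posterior by $N_t$ at a cost of $o_P(1)$. Since $G_t$ is tight, restricting to $\|\mathbf h\|\le K$ causes an error that is arbitrarily small in probability for large $K$. The density of $N_t$ is bounded by a constant.

Fix $\mathbf h$, and let $Q_{\mathbf h}$ draw the old clusters from $\theta_0$ and the new ones from $\theta_0+\mathbf h/\sqrt c$. By local asymptotic normality, $Q_{\mathbf h}$ is contiguous to the law under $\theta_0$ (van der Vaart, 1998, Chapters 6 and 7). The induction hypothesis therefore gives
$$
\mathbb E_{Q_{\mathbf h}}|V_{t+1}-v_{t+1}(X_{t+1})|\to0.
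$$
By Le Cam's third lemma, under $Q_{\mathbf h}$ the increment $X_{t+1}-X_t$ converges in law to $\mathcal N\{s(q_{t+1}-q_t),\,q_{t+1}-q_t\}$. Since $v_{t+1}$ is bounded and Lipschitz, $\mathbb E_{\mathbf h}v_{t+1}(x+X_{t+1}-X_t)$ converges to the corresponding normal expectation uniformly in $x$.

Integrate these two limits over $\|\mathbf h\|\le K$ by dominated convergence, and then let $K\to\infty$. The loss from continuing is $v_t^{\rm con}(X_t)+o_P(1)$, which completes the induction.

**Conclusion.** The losses of all options at all stages converge jointly in law to those of the limit problem at $s=0$. In that problem, ties have probability zero. The rejection probability therefore converges to that of the limiting Bayes design, which is $\alpha$. ∎

### A.6 Proof of Corollary 3

Let the columns of $\mathbf K$ be an orthonormal basis for the orthogonal complement of the range of $\mathbf X$. After $\mathbf b$ is integrated out, the posterior of the variances is the one based on $\mathbf u=\mathbf K^\top\mathbf Y$. We treat $\mathbf u$ as the only record of a trial with $T=1$. The rank conditions make the posteriors proper. Coverage is trivial when $\sigma_w^2=0$.

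**(a)** Let $r>0$ be the true ratio and let $\mathbf H=\mathbf K^\top\mathbf Z$. Then $\mathbf u\sim\mathcal N(0,\sigma^2\mathbf I+\sigma_w^2\mathbf H\mathbf H^\top)$. Take
$$
\eta=\sigma^2,\qquad s=\sigma_w^2-r\sigma^2,\qquad \ell(\eta)=r\sigma^2,\qquad \Psi=d\sigma^2/\sigma^2 .
$$
The prior is flat.

Let $Q$ be the squared norm of the component of $\mathbf u$ orthogonal to the range of $\mathbf H$. Then $Q\sim\sigma^2\chi^2_\nu$, with $\nu=N-\operatorname{rank}(\mathbf X,\mathbf Z)\ge3$. Set $\omega=\mathbb I\{1\le Q\le2\}$. The map $\mathbf u\mapsto\mathbf u+\sqrt h\,\mathbf HU$, with $U$ standard normal, preserves $Q$ and gives (A2).

We have $m(0)=\log2$. Always retaining has risk $\alpha r\,\mathbb E(1/\chi^2_\nu)<\infty$. Continuity of $M_s$ follows by dominated convergence, with dominating function $2\Pr(1\le\sigma^2\chi^2_\nu\le2)$. So (A1) holds.

The rule that rejects when $\Pr(\sigma_w^2/\sigma^2\ge r\mid\mathbf u)\le\alpha$ is Bayes, and it is invariant under rescaling of $\mathbf u$. As in (13), integrating over $\sigma^2$ shows that $R_d(0)$ is its rejection probability at ratio $r$, for any $\sigma^2$. By Theorem 1(a), this probability is at most $\alpha$. The rule rejects exactly when the upper credible limit is at most $r$, which proves the claim.

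**(b)** There is now no nuisance parameter, and we take $\omega=1$. For the first prior, let $s$ be $\sigma_w^2$ minus its true value. Degrade the data by adding $\sqrt h\,U$ to $\mathbf u$, with $U$ standard normal.

For the second prior, let $v^*=\max_jv_j$, and let $s$ be $\log(\sigma_w^2+v^*)$ minus its true value. Replace $\mathbf u$ by $e^{h/2}\mathbf u+\mathbf K^\top\mathbf z$, where the $z_j$ are independent $\mathcal N\{0,(e^h-1)(v^*-v_j)\}$. This gives (A2), because
$$
e^h(\sigma_w^2+v_j)+(e^h-1)(v^*-v_j)=\{e^h(\sigma_w^2+v^*)-v^*\}+v_j .
$$
In both cases the prior is flat with $\ell<\infty$, so $B(0)\le\alpha\ell$. The law of $\mathbf u$ is continuous in $s$ in total variation. Theorem 1(a) completes the proof. ∎
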